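\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cont}{cont}
\newcommand{\Cb}{\mathbf{C}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\tb}{\mathbf{t}}
\newcommand{\sbb}{\mathbf{s}}
\newcommand{\AP}{\mathcal{A}_P}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\Large\textbf{The scope of the Jucys--Murphy construction\\[4pt] of 2D Toda $\tau$-functions}}
\end{center}
\begin{center}
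Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Guay-Paquet and Harnad showed that the characteristic map intertwines an abelian group of central elements of $\Cb[S_n]$, built from the Jucys--Murphy elements, with the convolution symmetries of the 2D Toda hierarchy. The range of this correspondence is determined in two directions. First, it is shown to be exhaustive. An arbitrary normalized central twist of the Cauchy--Littlewood kernel satisfies the single KP equation if and only if it lies in the closure of their group, and it then satisfies the whole hierarchy. Second, Schur functions are replaced by Jack functions of parameter $\alpha$, and arbitrary complex weights are allowed on the steps of the paths. Commuting Jucys--Murphy operators with the intertwining property exist on the Cayley graph of $S_n$, $n\ge4$, exactly when $\alpha=1$. They exist on the graph of perfect matchings of $2n$ points, $n\ge6$, exactly when $\alpha=2$ or $\alpha=1/2$. This disproves a conjecture of Coulter and Do, for their weights and for every other choice of weights. Explicit counterexamples are given.
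\end{abstract}

\section{Introduction}

Hypergeometric $\tau$-functions \cite{OS} are diagonal double Schur function series whose coefficients are products over the contents of a Young diagram. Contents are also the eigenvalues of the Jucys--Murphy elements $\JJ_i$ \cite{Ju,Mu}. Guay-Paquet and Harnad \cite{GH1} combined these facts into an intertwining theorem. The characteristic map, followed by fermionization, carries multiplication by a group $\AP$ of exponentials of power sums in the $\JJ_i$ to the action of convolution symmetries. (The infinitesimal version, in terms of vertex operators, is due to Lascoux and Thibon \cite{LT}.) Since each $\JJ_i$ performs one step in the Cayley graph, the resulting $\tau$-functions count paths. This is the basis of the theory of weighted Hurwitz numbers \cite{HO,GH2}.

Two questions are left open by the theorem: whether other central elements lead to integrable generating functions, and whether the construction extends from Schur functions to Jack functions. The aim of this paper is to answer both.

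The first is treated in Section~\ref{sec:KP}. Theorem~\ref{thm:KP} turns the intertwining theorem into an equivalence. It applies to all normalized central twists, invertible or not, and its only hypothesis is the lowest equation of the KP hierarchy in one of the two sets of times. The closest earlier result is Carrell's characterization \cite{Ca} of the diagonal solutions of the full 2-Toda hierarchy by relations among their coefficients. If the full hierarchy is assumed, the product form of the coefficients follows readily from the Pl\"ucker relations. What is new here is that one equation suffices.

The second question has received more attention. Chapuy and Do\l{}\k{e}ga \cite{CD} constructed a Jack deformation of the weighted Hurwitz numbers, in which non-orientable coverings are weighted by powers of $b=\alpha-1$. Operators on symmetric functions with the deformed contents as spectrum are available from integrable systems \cite{NS,Th} and from Hilbert schemes \cite{Mo}. The missing ingredient has been a deformation of the individual elements $\JJ_i$, as commuting operators that perform single steps in a graph. For $\alpha=2$ these are the odd Jucys--Murphy elements acting on perfect matchings \cite{ZJ,Ma}. For general $\alpha$, Coulter and Do \cite{CoDo} put $b$-dependent weights on the same steps. They conjectured that the resulting operators commute on the subspace generated by the identity matching, and that their symmetric functions act by the deformed contents. They verified this by computer for $n\le5$. Partial results toward their conjectures appear in \cite{FHKM}.

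Section~\ref{sec:Jack} treats this problem with no restriction on the weights. The main result, Theorem~\ref{thm:Jack}, is that the intertwining theorem extends to the classical values $\alpha=1,2,1/2$ and to no others. The obstruction is a quadratic relation for the second operator, which prevents it from detecting the direction in which one cycle is inserted into another. The later operators must detect this direction as soon as there are six letters.

Examples are collected in Section~\ref{sec:examples}. They include a direct calculation showing that the operators of Coulter and Do fail to commute at $n=6$ for every $b\ne1$. A second calculation shows that giving up commutativity does not rescue them: for generic $b$, their sixth power sum does not preserve the class functions at $n=12$.

\section{Central twists, the KP equation and convolution symmetries}
\label{sec:KP}

\subsection{Twists of the Cauchy--Littlewood kernel}

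We write $S_\lambda$ for the Schur functions and $P_\mu$ for the power sum products, with $P_i=it_i$, and we put $Z_\mu=\prod_i i^{m_i}m_i!$ as in \cite{Mac}. The Frobenius notation for a partition is $(a_1,\dots,a_d\,|\,b_1,\dots,b_d)$, and $\lambda'$ is the conjugate of $\lambda$. The Jucys--Murphy elements are $\JJ_i=\sum_{j<i}(j\,i)$.

A \emph{twist} is any sequence $G=(G_n)_{n\ge0}$ of central elements $G_n\in\Cb[S_n]$, normalized by $G_0=1$. It is determined by its eigenvalues $g_\lambda$ on the primitive central idempotents $F_\lambda$, and $g_\emptyset=1$. Limits of twists are taken eigenvalue by eigenvalue. The generating function attached to $G$ in \cite{GH1} is
\begin{equation}
\tau_G(\tb,\sbb)=\sum_\lambda g_\lambda S_\lambda(\tb)S_\lambda(\sbb).
\end{equation}
The group $\AP$ is generated by the twists
\begin{equation}\label{eq:AP}
G_n=q^n\prod_{m=1}^M\prod_{i=1}^n(1-z_m\JJ_i)^{-1},\qquad q\ne0,\quad 1/z_m\notin\Zb .
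\end{equation}
By \cite{Ju,Mu}, its elements have eigenvalues of the form $g_\lambda=\prod_{(i,j)\in\lambda}r_{j-i}$ with all $r_c\neq0$.

The fermionic Fock space has the basis $|\lambda;N\rangle$, in which the occupied sites are $\lambda_i-i+N$. The map $\mathfrak F$ of \cite{GH1} sends $F_\lambda$ to $|\lambda;0\rangle$ divided by the product of the hook lengths. For arbitrary complex sequences $(\xi_a)_{a\ge0}$ and $(\eta_b)_{b\ge0}$, define
\begin{equation}
\hat C_{\xi,\eta}=\prod_{a\ge0}\xi_a^{\,\psi_a\psi_a^\dagger}\prod_{b\ge0}\eta_b^{\,\psi^\dagger_{-b-1}\psi_{-b-1}},\qquad 0^0=1 .
\end{equation}
This operator is diagonal and its eigenvalues are monomials in the parameters. On $|\lambda;0\rangle$ the eigenvalue is
\begin{equation}\label{eq:product}
g_\lambda=\prod_{i=1}^d\xi_{a_i}\eta_{b_i},\qquad \lambda=(a_1,\dots,a_d\,|\,b_1,\dots,b_d).
\end{equation}
When no parameter vanishes, $\hat C_{\xi,\eta}$ is a convolution symmetry, and \eqref{eq:product} is the content product with
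\begin{equation}\label{eq:r}
r_0=\xi_0\eta_0,\qquad r_c=\xi_c/\xi_{c-1},\qquad r_{-c}=\eta_c/\eta_{c-1}\qquad(c\ge1).
\end{equation}

Let $S_\nu^\perp$ be the differential operator in $\tb$ that sends $S_\lambda$ to $S_{\lambda/\nu}$. The KP equation $(D_1^4+3D_2^2-4D_1D_3)\,\tau\cdot\tau=0$ is equivalent to
\begin{equation}\label{eq:KP}
B(\tau):=\tau\,S_{22}^\perp\tau-(S_1^\perp\tau)(S_{21}^\perp\tau)+(S_2^\perp\tau)(S_{11}^\perp\tau)=0 .
\end{equation}
We use the standard Giambelli description of the big cell (see the appendix of \cite{ALTZ}). For any matrix $(A_{ab})_{a,b\ge0}$, the series $\sum_\lambda\det(A_{a_ib_j})S_\lambda(\tb)$ is a KP $\tau$-function, and in particular solves \eqref{eq:KP}.

\subsection{Reduction to hook partitions}

\begin{lemma}\label{lem:unique}
A twist with $B(\tau_G)=0$ is determined by its hook eigenvalues $g_{(a|b)}$.
\end{lemma}

\begin{proof}
Since $g_\emptyset=1$, the part of $B(\tau_G)$ of degree $n$ in $\sbb$ is
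\[
\sum_{|\lambda|=n}g_\lambda S_{\lambda/22}(\tb)S_\lambda(\sbb)
\]
plus terms that involve only the $g_\mu$ with $|\mu|<n$. The $S_\lambda(\sbb)$ are linearly independent, and $S_{\lambda/22}\ne0$ when $\lambda$ is not a hook. The claim follows by induction on $n$.
\end{proof}

\begin{lemma}\label{lem:rank}
If $B(\tau_G)=0$, the matrix $(g_{(a|b)})_{a,b\ge0}$ has rank at most one.
\end{lemma}

\begin{proof}
Specialize $is_i=x^i-(-y)^i$. Then $S_{(a|b)}(\sbb)=(x+y)x^ay^b$, and $S_\lambda(\sbb)=0$ if $\lambda$ contains $(2,2)$. Thus $\tau_G=1+H$, where
\[
H=\sum_{a,b}A_{ab}S_{(a|b)}(\tb),\qquad A_{ab}=(x+y)x^ay^bg_{(a|b)} .
\]
Since $S_{22}^\perp H=0$, we have $B(H)=B(1+H)=0$. The Giambelli series of the matrix $\epsilon A$ has the form $1+\epsilon H+\epsilon^2H_2+\cdots$, and the coefficient of $\epsilon^2$ in its KP equation is $S_{22}^\perp H_2+B(H)$. Hence $S_{22}^\perp H_2=0$.

The skew diagram $(a,c\,|\,b,d)/(2,2)$ is the disjoint union of the diagrams $(a-1,c)$ and $(b-1,d)'$. Put
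\[
M^{ac}_{bd}=g_{(a|b)}g_{(c|d)}-g_{(a|d)}g_{(c|b)} .
\]
Dividing $S_{22}^\perp H_2=0$ by $(x+y)^2$ and taking the coefficient of $x^{U+1}y^{V+1}$ gives
\begin{equation}\label{eq:minors}
\sum_{\substack{a>c\\ a+c=U+1}}\ \sum_{\substack{b>d\\ b+d=V+1}}M^{ac}_{bd}\,S_{(a-1,c)}\,S_{(b-1,d)'}=0\qquad(U,V\ge0).
\end{equation}

The products occurring here are $S_\rho S_{\sigma'}$, where $\rho\vdash U$ and $\sigma\vdash V$ have at most two rows. We claim that they are linearly independent unless $U=V=2$. After applying the involution $S_\lambda\mapsto S_{\lambda'}$ if necessary, we may assume $V\ne2$. The lexicographically largest term of $S_\rho S_{\sigma'}$ is $S_{\rho+\sigma'}$. If $\sigma_1\ge3$, the length of $\rho+\sigma'$ is $\sigma_1$. Otherwise the length is at most two, and for $V\ne2$ there is at most one $\sigma$ with $\sigma_1\le2$. So $\rho+\sigma'$ determines $\sigma$, and then $\rho$. This proves the claim.

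For $U=V=2$ the four products are $S_2^2$, $S_{11}^2$ and, twice, $S_2S_{11}$. Therefore \eqref{eq:minors} says that all the minors vanish except possibly $M^{30}_{30}$ and $M^{21}_{21}$, whose sum is zero.

Suppose these two are nonzero. In the submatrix with rows $0$ and $3$, the columns $0$ and $3$ are independent, and every other column is proportional to each of them. Those other columns are therefore zero. Choose $a,b\in\{0,3\}$ and $c,d\in\{1,2\}$ with $g_{(a|b)}g_{(c|d)}\ne0$. Since $g_{(a|d)}=0$, the minor with rows $\{a,c\}$ and columns $\{b,d\}$ is nonzero. It is not one of the two exceptions, which is a contradiction.
\end{proof}

\subsection{The complete intertwining correspondence}

These two lemmas give the converse of the theorem of \cite{GH1}.

\begin{theorem}\label{thm:KP}
For a twist $G$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\tau_G$ satisfies the KP equation \eqref{eq:KP} in the variables $t_1,t_2,t_3$.
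\item[(ii)] $\mathfrak F$ intertwines multiplication by $G$ with some $\hat C_{\xi,\eta}$; that is, \eqref{eq:product} holds.
\item[(iii)] $G$ is a limit of elements of $\AP$.
\item[(iv)] $\tau_G$ is the $N=0$ member of a solution of the bilinear 2D Toda hierarchy.
\item[(v)] The map $S_\lambda\mapsto g_\lambda S_\lambda$ preserves the set of solutions of the bilinear KP hierarchy.
\end{enumerate}
The invertible twists with these properties are exactly $G_n=\prod_{i=1}^nr(\JJ_i)$, where the function $r\colon\Zb\to\Cb^\times$ is arbitrary and is uniquely determined by $G$.
\end{theorem}

\begin{proof}
Assume (ii). If no parameter vanishes, (iv) and (v) are the standard properties of a convolution symmetry \cite{OS,GH1}. Each coefficient of each bilinear equation is a polynomial in $\xi,\eta$, so they hold for all values of the parameters. Clearly (iv) implies (i). So does (v), applied to the solution $\exp\sum_i it_is_i$.

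Assume (i). By Lemma~\ref{lem:rank}, $g_{(a|b)}=\xi_a\eta_b$ for some $\xi,\eta$. The twist defined by \eqref{eq:product} has the same hook eigenvalues as $G$, and it satisfies (i) by the previous paragraph. By Lemma~\ref{lem:unique} it equals $G$. This proves (ii).

Condition (i) holds on $\AP$ and is preserved under limits, so (iii) implies (i). To derive (iii) from (ii), we may perturb the parameters and assume that none vanishes. Given $n$, choose a polynomial $R$ with $R(c)=1/r_c$ for all integers $|c|\le n$, where $r_c$ is given by \eqref{eq:r}. After adding a generic multiple of $\prod_{|c|\le n}(z-c)$, the polynomial $R$ has no integer zero. Factoring $R(z)=q^{-1}\prod_m(1-z_mz)$ gives an element \eqref{eq:AP} that agrees with $G$ in all degrees up to $n$.

Finally, $G$ is invertible exactly when no $\xi_a$ or $\eta_b$ vanishes. Then $r(c)=r_c$ is given by \eqref{eq:r}, and it can be read off from the hook eigenvalues. Every nowhere vanishing $r$ arises in this way.
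\end{proof}

\section{Weighted Jucys--Murphy operators and the Jack characteristic map}
\label{sec:Jack}

\subsection{The Cayley graph and the matching graph}

We consider two directed graphs. In each, the vertex set is denoted $\Omega_n$, a vertex is a collection of cyclic words in the letters $1,\dots,n$, and every edge has an \emph{index} $i\in\{2,\dots,n\}$.

In the \emph{Cayley graph}, $\Omega_n=S_n$. The edges of index $i$ leaving $x$ go to $x\cdot(j\,i)$ for $j<i$. If $i$ and $j$ lie in the same cycle, the edge is a \emph{cut},
\[
(i\,A\,j\,B)\longrightarrow(A\,j)(i\,B),
\]
where $A$ and $B$ are possibly empty words. Otherwise it is the inverse move, a \emph{join}. We also add a loop of each index at each vertex. Such loops occur in the Metropolis chain of Diaconis and Hanlon \cite{DH}, which is diagonalized on class functions by Jack functions.

In the \emph{matching graph}, $\Omega_n$ is the set of perfect matchings of $\{1,\dots,2n\}$. The edges of index $i$ leaving $x$ go to $(a,\,2i-1)\cdot x$ for $1\le a\le2i-2$. Call the pair $\{2i-1,2i\}$ the letter $i$. The letters and the pairs of $x$ together form disjoint cycles. On traversing a cycle, write $i$ if the letter is crossed from $2i$ to $2i-1$, and $\bar\imath$ otherwise. Let $A^*$ denote the word $A$ reversed, with barred and unbarred letters exchanged. Then $(A)$ and $(A^*)$ denote the same cycle. For $j<i$ and $u\in\{j,\bar\jmath\}$, the two edges with $a\in\{2j-1,2j\}$ are
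\begin{align}
(i\,A\,u\,B)&\longrightarrow(A\,u)(i\,B)\quad\text{(cut)}, & (i\,A\,u\,B)&\longrightarrow(i\,A^*u\,B)\quad\text{(twist)},\label{eq:same}\\
\intertext{if $i$ and $j$ lie in the same cycle, and otherwise}
(A\,u)(i\,B)&\longrightarrow(i\,A\,u\,B)\quad\text{(join)}, & (A\,u)(i\,B)&\longrightarrow(i\,A^*\bar u\,B)\quad\text{(join)}.\label{eq:different}
\end{align}

In either graph, for $k\le n$, identify $\Omega_k$ with the set of vertices in which each letter greater than $k$ forms a cycle by itself. The \emph{type} of $x\in\Omega_k$ is the partition of $k$ given by its cycle lengths. For $\mu\vdash k$, let $\one_\mu$ be the indicator function of the elements of $\Omega_k$ of type $\mu$. These functions span the space $\ZZ_k$ of \emph{class functions}. The indicator function $\delta$ of the identity vertex belongs to every $\ZZ_k$.

Assign an arbitrary complex weight to each directed edge. The corresponding \emph{weighted Jucys--Murphy operators} on functions $f\colon\Omega_n\to\Cb$ are $\KK_1=0$ and
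\begin{equation}
(\KK_if)(x)=\sum_{\substack{x\to y\\ \text{of index }i}}\mathrm{wt}(x\to y)\,f(y).
\end{equation}
The matrix elements of a monomial in the $\KK_i$ are thus weighted counts of paths. For $i\le k$, the operator $\KK_i$ preserves the space of functions supported on $\Omega_k$. Let $\XX$ be the smallest subspace that contains $\delta$ and is invariant under all the $\KK_i$.

\subsection{The intertwining property for Jack functions}

Fix $\alpha\in\Cb\setminus\Qb_{\le0}$ and put $b=\alpha-1$. Let $\cont_\alpha(\lambda)$ be the multiset of the numbers $\alpha(j-1)-(i-1)$, for $(i,j)\in\lambda$. We need the following facts about the Jack functions $J^{(\alpha)}_\lambda$, $\lambda\vdash k$; see \cite{St} and \cite[VI.10]{Mac}. They form a basis in degree $k$, and there are nonzero numbers $j_\lambda$ such that, for all $u$,
\begin{equation}\label{eq:Cauchy}
\alpha^k\sum_{\lambda\vdash k}\frac{J^{(\alpha)}_\lambda}{j_\lambda}\prod_{c\in\cont_\alpha(\lambda)}(u+c)=\sum_{\mu\vdash k}u^{\ell(\mu)}\alpha^{k-\ell(\mu)}\frac{P_\mu}{Z_\mu}.
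\end{equation}
(This is the Cauchy identity with all the power sums of one alphabet set equal to $u$.) Moreover, $J^{(\alpha)}_\lambda$ is an eigenfunction, with eigenvalue $P_1(\cont_\alpha(\lambda))$, of
\begin{equation}\label{eq:LB}
\frac\alpha2\sum_{i,j}ijP_{i+j}\frac{\partial^2}{\partial P_i\partial P_j}+\frac12\sum_{i,j}(i+j)P_iP_j\frac{\partial}{\partial P_{i+j}}+\frac b2\sum_i i(i-1)P_i\frac{\partial}{\partial P_i}.
\end{equation}

The Jack characteristic map on $\ZZ_k$, and the analogs of the idempotents, are
\begin{equation}
\ch^{(\alpha)}\colon\one_\mu\mapsto\alpha^{k-\ell(\mu)}P_\mu/Z_\mu,\qquad w_\lambda=(\ch^{(\alpha)})^{-1}J^{(\alpha)}_\lambda .
\end{equation}
For $\alpha=1$ this is the Frobenius map, and $w_\lambda$ is proportional to $F_\lambda$. For $\alpha=2$, $w_\lambda$ is proportional to the zonal spherical function \cite[VII.2]{Mac}.

\begin{definition}\label{def:system}
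The weighted operators form an \emph{$\alpha$-intertwining system} if
\begin{enumerate}
\item[(a)] they commute on $\XX$, and
\item[(b)] $(\KK_1^r+\dots+\KK_k^r)\,w_\lambda=P_r(\cont_\alpha(\lambda))\,w_\lambda$ for all $r\ge1$, $k\le n$ and $\lambda\vdash k$.
\end{enumerate}
\end{definition}

Condition (b) is the intertwining theorem of \cite{GH1}, in infinitesimal form, with Schur functions replaced by Jack functions. Condition (a) asks for commutativity only on the subspace generated by $\delta$, as in \cite{CoDo}. A system on $\Omega_n$ restricts to a system on $\Omega_k$ for each $k\le n$.

\subsection{Constraints on the weights}

For $x\in\Omega_k\setminus\Omega_{k-1}$, let $x\setminus k\in\Omega_{k-1}$ be the result of removing the letter $k$ from its cycle.

\begin{lemma}\label{lem:constraints}
An $\alpha$-intertwining system on either graph, with $n\ge2$, has the following properties.
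\begin{enumerate}
\item[(1)] $\ZZ_k\subset\XX$ for all $k\le n$.
\item[(2)] The operator $Q:=\KK_2^2-b\KK_2-\alpha$ vanishes on $\XX$.
\item[(3)] If $h$ is supported on $\Omega_{k-1}$, then $(\KK_kh)(x)=h(x\setminus k)$ for $x\in\Omega_k\setminus\Omega_{k-1}$, and $(\KK_kh)(x)=0$ for all other $x$. Consequently, for $I\subset\{2,\dots,n\}$, the function $\delta_I:=\prod_{i\in I}\KK_i\,\delta$ is the indicator of the vertices in which $I$ is the set of letters that are not smallest in their cycles.
\item[(4)] At a vertex of $\Omega_n$ with one cycle, the cut of index $2$ has weight $1$, and the other edge of index $2$ has weight $b$. In the Cayley graph, the loop of index $2$ has weight $0$ at every vertex with two cycles that separate $1$ from $2$.
\item[(5)] If $n=2m$, the weights of the cuts from a given one-cycle vertex to vertices of type $(m,m)$ sum to $m$.
\end{enumerate}
\end{lemma}

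\begin{proof}
(1) The multiset $\cont_\alpha(\lambda)$ determines $\lambda\vdash k$. For $\alpha\notin\Qb$, each content determines its box. For $\alpha>0$, the identity
\[
(q^\alpha-1)\sum_{c\in\cont_\alpha(\lambda)}q^c=\sum_{i=1}^k\big(q^{\alpha\lambda_i+1-i}-q^{1-i}\big),\qquad q>0,
\]
determines the strictly decreasing sequence $\alpha\lambda_i+1-i$. So the power sums in (b) separate the $w_\lambda$. The coefficient of $u^k$ in \eqref{eq:Cauchy} gives $\delta=\alpha^k\sum_\lambda w_\lambda/j_\lambda$. Hence each $w_\lambda$ lies in $\XX$.

(2) By (b) with $k=2$, the eigenvalues of $\KK_2$ on $\ZZ_2$ are $\alpha$ and $-1$. Thus $Q\delta=0$, and (a) gives $Q\XX=0$.

(3) By (1), (a) and (b), a symmetric polynomial in $\KK_1,\dots,\KK_k$ acts on $w_\lambda$ by its value at $\cont_\alpha(\lambda)$. So \eqref{eq:Cauchy} gives
\[
E_k:=\prod_{i=1}^k(u+\KK_i)\,\delta=\sum_{\mu\vdash k}u^{\ell(\mu)}\one_\mu .
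\]
From $x\in\Omega_k\setminus\Omega_{k-1}$, the only edge of index $k$ into $\Omega_{k-1}$ is the cut to $x\setminus k$. Evaluating $E_k=(u+\KK_k)E_{k-1}$ at $x$ shows that its weight is $1$. From $x\in\Omega_{k-1}$, the only such edge is the loop in the Cayley graph, and the same identity shows that its weight is $0$. The description of $\delta_I$ follows by induction on the largest element of $I$.

(4) By (3), $f=\delta_{\{2,\dots,n\}}$ is the indicator of the one-cycle vertices, and $f'=\delta_{\{3,\dots,n\}}$ is the indicator of the two-cycle vertices that separate $1$ from $2$. We have $\KK_2f'=f$, and hence $\KK_2f=bf+\alpha f'$ by (2). Evaluate both identities at a one-cycle vertex, and evaluate the first at a vertex in the support of $f'$.

(5) By (b), $\ch^{(\alpha)}$ carries $\sum_i\KK_i$ to the operator \eqref{eq:LB}. The latter sends $\ch^{(\alpha)}\one_{(m,m)}=\alpha^{2m-2}P_m^2/(2m^2)$ to a sum whose term in $P_{2m}$ is $\alpha^{2m-1}P_{2m}/2=m\,\ch^{(\alpha)}\one_{(2m)}$.
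\end{proof}

In the matching graph with $n=6$, consider the four one-cycle vertices
\begin{equation}\label{eq:four}
\begin{aligned}
x_1&=(2\,3\,5\,1\,6\,4), &\qquad x_2&=(2\,\bar5\,\bar3\,1\,6\,4),\\
x_3&=(2\,3\,5\,\bar1\,6\,4), & x_4&=(2\,\bar5\,\bar3\,\bar1\,6\,4).
\end{aligned}
\end{equation}
By \eqref{eq:same}, the twist of index $2$ exchanges $x_1$ with $x_2$, and $x_3$ with $x_4$. The vertices $x_1$ and $x_4$ have the same cut of index $2$, and so do $x_2$ and $x_3$. Put
\[
L(f)=f(x_1)-f(x_4),\qquad L'(f)=f(x_2)-f(x_3).
\]
If these cuts have weight $1$ and these twists have weight $b$, then $L(\KK_2f)=bL'(f)$ and $L'(\KK_2f)=bL(f)$ for every $f$. Therefore
\begin{equation}\label{eq:obstruction}
\begin{pmatrix}L(Qf)\\ L'(Qf)\end{pmatrix}=\begin{pmatrix}b^2-\alpha&-b^2\\-b^2&b^2-\alpha\end{pmatrix}\begin{pmatrix}L(f)\\ L'(f)\end{pmatrix}.
\end{equation}
The determinant of this matrix is $\alpha(\alpha-2b^2)=-\alpha(\alpha-2)(2\alpha-1)$.

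\subsection{The three admissible values of $\alpha$}

We can now determine all the parameters for which the intertwining theorem holds.

\begin{theorem}\label{thm:Jack}
Let $\alpha\in\Cb\setminus\Qb_{\le0}$, and allow arbitrary complex weights on the edges.
\begin{enumerate}
\item[(i)] For $n\ge4$, the Cayley graph carries an $\alpha$-intertwining system if and only if $\alpha=1$.
\item[(ii)] For $n\ge6$, the matching graph carries an $\alpha$-intertwining system if and only if $\alpha=2$ or $\alpha=1/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Existence.} This part is known. For $\alpha=1$, give the loops weight $0$ and all other edges weight $1$; this is the system of \cite{Ju,Mu,GH1}. For $\alpha=2$, give every edge of the matching graph weight $1$. Then $\KK_i$ is the action of $\JJ_{2i-1}\in\Cb[S_{2n}]$, so (a) holds. By \cite{ZJ,Ma}, a symmetric polynomial in $\JJ_1,\JJ_3,\dots,\JJ_{2k-1}$ acts on the zonal spherical function of $\lambda\vdash k$ by its value at the numbers $2j-i-1$, $(i,j)\in\lambda$. This is (b).

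For $\alpha=1/2$, let $T$ be multiplication by $(-2)^{n-\ell(x)}$, where $\ell(x)$ is the number of cycles of $x\in\Omega_n$. Replace each operator $\KK_i$ of the case $\alpha=2$ by $-\frac12T\KK_iT^{-1}$. Cuts, twists and joins then have weights $1$, $-\frac12$ and $\frac14$. The automorphism $P_r\mapsto2(-1)^{r-1}P_r$ sends $J^{(2)}_\lambda$ to $2^{|\lambda|}J^{(1/2)}_{\lambda'}$ \cite[VI.10]{Mac}. So $T$ sends $w_\lambda$ for $\alpha=2$ to $w_{\lambda'}$ for $\alpha=1/2$. Since $\cont_{1/2}(\lambda')=-\frac12\cont_2(\lambda)$, conditions (a) and (b) hold.

\medskip
\emph{Necessity in (i).} By restriction, we may take $n=4$. Let $x=(4\,3\,2\,1)$ and $g=\one_{(2,2)}\in\XX$. There are two cuts from $x$ to type $(2,2)$. One has index $3$ and goes to $(2\,1)(3\,4)$. It has weight $1$, as we see by evaluating $\KK_3\delta_{\{2,4\}}=\delta_{\{2,3,4\}}$ at $x$. The other has index $4$ and goes to $y=(3\,2)(4\,1)$. By Lemma~\ref{lem:constraints}(5), it too has weight $1$. The cut of index $2$ goes to $z=(1)(2\,4\,3)$.

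We have $(\KK_4g)(x)=1$. Also $(\KK_4g)(z)=0$, because $g(z)=0$ and every edge other than a loop changes the number of cycles. By Lemma~\ref{lem:constraints}(4),
\[
(\KK_2\KK_4g)(x)=b\,(\KK_4g)(x)+(\KK_4g)(z)=b .
\]
On the other hand, $(\KK_2g)(x)=b\,g(x)+g(z)=0$. At a two-cycle vertex, $\KK_2g$ equals $g$ times the weight of the loop of index $2$. Among the cuts of index $4$ from $x$, only $y$ lies in the support of $g$, and the loop weight at $y$ is $0$ by Lemma~\ref{lem:constraints}(4). Thus $(\KK_4\KK_2g)(x)=0$, and (a) gives $b=0$.

\medskip
\emph{Necessity in (ii).} Take $n=6$ and suppose that $\alpha\ne2,1/2$. By Lemma~\ref{lem:constraints}(2),(4) and \eqref{eq:obstruction},
\begin{equation}\label{eq:blind}
f(x_1)=f(x_4)\qquad\text{for all }f\in\XX .
\end{equation}
We apply this to three functions. Each has the form $\KK_ig$ with $g$ supported on two-cycle vertices, so only cuts contribute to its values at $x_1$ and $x_4$.

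Read from the letter $6$, the two vertices are
\[
x_1=(6\,4\,2\,3\,5\,1),\qquad x_4=(6\,4\,2\,\bar5\,\bar3\,\bar1).
\]
Let $c_m$ and $c'_m$ be the weights, at $x_1$ and $x_4$ respectively, of the cut of index $6$ that detaches the first $m$ letters after $6$.

First take $g=\KK_6\one_{(3,2)}$, where $\one_{(3,2)}\in\ZZ_5$. By Lemma~\ref{lem:constraints}(3), $g$ is the indicator of the vertices in which $6$ is not alone and whose type is $(3,2)$ after $6$ is removed. For $f=\KK_6g$, equation \eqref{eq:blind} reads
\[
c_2+c_3=c'_2+c'_3 .
\]

Next take $g=\KK_6\KK_5\one_{(2,2)}$, where $\one_{(2,2)}\in\ZZ_4$. This is the indicator of the two-cycle vertices in which each cycle contains two of the letters $1,2,3,4$. For $f=\KK_6g$, equation \eqref{eq:blind} reads
\[
c_2=c'_2+c'_3 .
\]
Comparing the two relations gives $c_3=0$.

Finally take $f=\KK_5\one_{(3,3)}$. A cut leads to type $(3,3)$ exactly when its two letters are opposite in the cycle. In $x_4$ the letter opposite to $5$ is $6$, so $f(x_4)=0$. In $x_1$ it is $4$. Hence the cut of $x_1$ at the pair $\{4,5\}$ has weight $f(x_1)=0$.

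The opposite pairs in $x_1$ are $\{1,2\}$, $\{3,6\}$ and $\{4,5\}$. The corresponding cuts have weights $1$, $c_3=0$ and $0$. By Lemma~\ref{lem:constraints}(5) these must sum to $3$, which is a contradiction.
\end{proof}

\begin{remark}\small
According to the computer verification in \cite{CoDo}, the bound $n\ge6$ in (ii) cannot be lowered. That computation is not used here.
\end{remark}

\begin{remark}\small
Theorem~\ref{thm:Jack} concerns commuting one-step operators on these two graphs. It does not exclude models on larger state spaces or with additional edges. It is compatible with the enumerative results of \cite{CD}, where the weights are computed in a prescribed order. It does not decide the positivity conjectures of Goulden and Jackson \cite{GJ1}.
\end{remark}

\section{Examples}
\label{sec:examples}

\subsection{One-parameter groups and degenerate twists}

Let $W=(W_n)$ be a sequence of central elements with $W_0=0$. By Theorem~\ref{thm:KP}, the generating function of $e^{\beta W}$ satisfies the KP equation for all $\beta$ if and only if $W_n=\sum_if(\JJ_i)$ for a function $f$ on $\Zb$. Indeed, the hook eigenvalues show that the function $r$ of the theorem has the form $e^{\beta f}$, and it remains to differentiate at $\beta=0$. The case $f(c)=c$ gives the double Hurwitz numbers.

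The closure of $\AP$ also contains twists that are not content products. Taking $\xi_1=\eta_0=1$ and all other parameters zero gives $\tau_G=1+S_2(\tb)S_2(\sbb)$, for which $g_{(1)}=0$ but $g_{(2)}\ne0$.

\subsection{The operators of Coulter and Do}

Call a weighting of the matching graph \emph{standard} if each cut has weight $1$, each twist has weight $b$, and the two joins in \eqref{eq:different} have weights $\theta$ and $\alpha-\theta$. Here $b\in\Cb$ is arbitrary, $\alpha=1+b$, and $\theta$ may vary from one pair of joins to another. These rules are modeled on the measures of non-orientability used in \cite{CD}.

The operators of \cite{CoDo} are obtained as follows. Give the points on each cycle of $x$ alternating signs, the largest point being positive. The edge $x\to(a,\,2i-1)\cdot x$ has weight $1$ if $a$ and $2i-1$ have the same sign, and weight $b$ otherwise. This weighting is standard, with $\theta\in\{1,b\}$.

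For any standard weighting, $\KK_2\delta=\one_{(2)}$ and $\KK_2\one_{(2)}=b\one_{(2)}+\alpha\delta$. Thus $Q\delta=0$, and commutativity on $\XX$ would force $Qf=0$ for
\begin{equation}
f=\KK_6^3\KK_4^2\,\delta .
\end{equation}
A path of five steps from a one-cycle vertex of $\Omega_6$ to the identity consists only of cuts. The three cuts of index $6$ must divide the word following $6$ into three consecutive segments. The two cuts of index $4$ can complete the path exactly when these segments have lengths $3,1,1$ and the long one has largest letter $4$. The completion is then unique. For the vertices \eqref{eq:four}, the long segment would have to be $4\,2\,3$ or $4\,2\,\bar5$. Therefore
\[
f(x_1)=f(x_3)=1,\qquad f(x_2)=f(x_4)=0 ,
\]
and \eqref{eq:obstruction} gives
\begin{equation}\label{eq:counter}
(Qf)(x_1)-(Qf)(x_4)=2b^2-\alpha=(2b+1)(b-1).
\end{equation}
As pair partitions, the two vertices are
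\[
x_1=(1\;12\,|\,2\;9\,|\,3\;6\,|\,4\;7\,|\,5\;10\,|\,8\;11),\qquad x_4=(1\;6\,|\,2\;12\,|\,3\;9\,|\,4\;7\,|\,5\;10\,|\,8\;11).
\]

Now let $y=(3\,5\,1)(2\,6\,4)$. Its joins of index $2$ go to $x_1$ and $x_4$, with weights $\theta$ and $\alpha-\theta$. Then $(\KK_2f)(y)=\theta$ and $(\KK_2^2f)(y)=\alpha f(y)+b(\alpha-\theta)$, so
\begin{equation}\label{eq:counter2}
(Qf)(y)=b(\alpha-2\theta).
\end{equation}
For $\theta\in\{1,b\}$ this equals $\pm b(b-1)$.

By \eqref{eq:counter} and \eqref{eq:counter2}, \emph{for $n\ge6$ the operators of Coulter and Do commute on $\XX$ if and only if $b=1$}. This disproves the commutativity and simultaneous diagonalization statements of \cite[Conjecture~D]{CoDo}. At $b=0$, the restriction to matchings that can be written without bars is the classical system on $S_n$. The vertex $x_4$ is not of this kind.

\subsection{Power sums without commutativity}

Condition (b) of Definition~\ref{def:system} makes sense without (a), so one might hope that it still holds for the operators of \cite{CoDo}. We show that it does not.

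Take $n=12$, $b=0$ and $g=\one_{(4,4,4)}$. The two joins in \eqref{eq:different} insert the cycle $C=(A\,u)$ in its two directions. Consider any standard weighting in which, for given $x$ and $i$, the weights of these joins depend only on $C$ and the direction, and not on $u$. The weighting of \cite{CoDo} has this property. Put
\[
A=2\;7\;4\;8\;9,\qquad B=3\;10\;5\;11\;12,\qquad x=(6\,A\,1\,B),\qquad\tilde x=(6\,A^*\,\bar1\,B).
\]
We will prove that
\begin{equation}\label{eq:powersum}
\sum_{i=1}^{12}(\KK_i^6g)(x)-\sum_{i=1}^{12}(\KK_i^6g)(\tilde x)=1 .
\end{equation}
Since $x$ and $\tilde x$ have the same type, the sixth power sum then fails to preserve $\ZZ_{12}$. For the weights of \cite{CoDo}, the left side is a polynomial in $b$, so the failure occurs for all but finitely many $b$.

The proof is a comparison with the Cayley graph. Let $\varphi$ be the indicator of the cycle type $(4,4,4)$ in $S_{12}$. For $z=\sum_\rho z(\rho)\rho$, write $(z\varphi)(\sigma)=\sum_\rho z(\rho)\varphi(\sigma\rho)$, and put $\Phi_{i,r}=\JJ_i^r\varphi$. This function is invariant under inversion. It is also invariant under conjugation by permutations that fix $i$ and preserve $\{1,\dots,i-1\}$. Let $\sigma^C$ denote $\sigma$ with the cycle $C$ reversed.

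\medskip
\emph{Step 1: reversal of a cycle.} Goulden and Jackson \cite{GJ2} proved the following. For $Y\subset\{1,\dots,i\}$ containing $i$, the sum $z_Y$ of those terms of $\JJ_i^r$ in which exactly the letters of $Y$ are used is central in $\Cb[S_Y]$. Here $|Y|\le r+1$, and if $|Y|=r+1$ then $z_Y$ is the sum of all cycles of length $r+1$ on $Y$.

It follows that $(z_Y\varphi)(\sigma)$ depends only on the lengths of the cycles of $\sigma$ that miss $Y$, and on the cyclic sequences of distances between consecutive points of $Y$ in the other cycles. It is also invariant under inversion. Hence it is unchanged by the reversal of a cycle, unless two of these cyclic sequences differ from their reverses. A sequence that differs from its reverse has at least three terms, and if it has exactly three they are distinct. In particular, $\Phi_{i,r}(\sigma^C)=\Phi_{i,r}(\sigma)$ for $r\le4$.

Now let $\sigma$ have two cycles, with $i\notin C$, and put $\Delta_i(\sigma)=\Phi_{i,5}(\sigma^C)-\Phi_{i,5}(\sigma)$. Only sets $Y$ with three points in each cycle, at three distinct distances, contribute to $\Delta_i$. So $\Delta_i(\sigma)=0$ unless both cycles have length $6$ and $i\ge6$.

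Also $\Delta_i(\sigma)=0$ for $i\ge9$. In that case either $C$ contains at most two letters greater than $i$, or the other cycle contains none. One of the two cycles can then be reversed by a conjugation that fixes $\Phi_{i,5}$.

\medskip
\emph{Step 2: comparison of the graphs.} Given a matching $y$, choose a direction on each cycle, with $i$ unbarred, and drop the bars. This gives a permutation $\sigma$. For $r\le5$,
\begin{equation}\label{eq:compare}
(\KK_i^rg)(y)=\Phi_{i,r}(\sigma)+\sum_{C\not\ni i}\theta_C\big(\Phi_{i,r}(\sigma^C)-\Phi_{i,r}(\sigma)\big),
\end{equation}
where $\theta_C$ is the weight for inserting $C$ against its chosen direction. To see this, use induction on $r$. By Step~1, $\KK_i^{r-1}g$ agrees with $\Phi_{i,r-1}$ for every choice of directions. In the expansion $\Phi_{i,r}(\sigma)=\sum_{j<i}\Phi_{i,r-1}(\sigma\cdot(j\,i))$, only the terms with $j\in C$ change when $C$ is reversed. These are the terms for the joins with $C$, and \eqref{eq:compare} follows.

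Let $\sigma$ and $\tilde\sigma$ be the $12$-cycles obtained from $x$ and $\tilde x$ by dropping bars. At $x$ and $\tilde x$, only cuts have nonzero weight. By \eqref{eq:compare} and Step~1, the differences $(\KK_i^6g)(x)-\Phi_{i,6}(\sigma)$ and $(\KK_i^6g)(\tilde x)-\Phi_{i,6}(\tilde\sigma)$ receive contributions only from cuts at opposite letters $j<i$ with $6\le i\le8$. In both vertices, the letters opposite to $7$ and $8$ lie in $\{10,11\}$. So only the cut at $\{1,6\}$ remains.

This cut leads from both $x$ and $\tilde x$ to the same matching $y=(A\,1)(6\,B)$. It leads from $\sigma$ to
\[
\pi=(2\;7\;4\;8\;9\;1)(6\;3\;10\;5\;11\;12),
\]
and from $\tilde\sigma$ to $\pi^C$, where $C$ is the first cycle of $\pi$. Since $\sum_i\Phi_{i,6}$ is a class function, the left side of \eqref{eq:powersum} equals
\[
\big[(\KK_6^5g)(y)-\Phi_{6,5}(\pi)\big]-\big[(\KK_6^5g)(y)-\Phi_{6,5}(\pi^C)\big]=\Delta_6(\pi).
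\]

\medskip
\emph{Step 3: evaluation.} Only $Y=\{1,\dots,6\}$ contributes to $\Delta_6(\pi)$. We must count the $6$-cycles $\rho$ on $Y$ for which $\pi\rho$, respectively $\pi^C\rho$, has type $(4,4,4)$.

The first return map of $\pi$ on $Y$ is $\bar\pi=(2\,4\,1)(3\,5\,6)$. The arcs of $\pi$ ending at $2,4,1$ have lengths $1,2,3$, and so do those ending at $3,5,6$. The cycle lengths of $\pi\rho$ are the sums of these lengths over the cycles of $\bar\pi\rho$. So the type is $(4,4,4)$ exactly when $\bar\pi\rho$ is $(1\,2)(3\,6)(4\,5)$ or $(2\,6)(1\,3)(4\,5)$. The corresponding $\rho$ have types $(4,1,1)$ and $(2,2,2)$, and the count is $0$.

For $\pi^C$, the first return map is $(1\,4\,2)(3\,5\,6)$, and the arcs ending at $1,2,4$ have lengths $1,2,3$. The two possible products are $(1\,4)(3\,6)(2\,5)$ and $(1\,6)(3\,4)(2\,5)$. For the first, $\rho$ fixes $1$. For the second, $\rho=(1\,5\,4\,6\,2\,3)$. The count is $1$. Hence $\Delta_6(\pi)=1$, which proves \eqref{eq:powersum}.

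\end{document}
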